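# A short proof of the normal form for Ritt's Second Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ritt's Second Theorem describes the collisions $g\circ h=g^*\circ h^*$ of univariate polynomials with coprime degrees $\deg g=\deg h^*$ and $\deg h=\deg g^*$. Von zur Gathen (2014) derived a normal form for them over any field, starting from Zannier's version of that theorem. We prove the normal form directly, and so obtain the theorems of Ritt and Zannier as well. One application of the Hurwitz formula shows that the irreducible factors of $h(y)-h(x)$ have degree at most two, where $h$ is the right component of smaller degree. A linear factor leads to powers and a quadratic factor to Dickson polynomials. The argument is the same in every characteristic and needs no analysis of finite branch points.

## 1. Introduction

Ritt (1922) determined how a complex polynomial can be a composition in two ways,
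$$f=g\circ h=g^*\circ h^*,$$
when $\deg g=\deg h^*=m$ and $\deg h=\deg g^*=l$ are coprime. His Second Theorem says that, up to linear changes of variables, every such *collision* belongs to one of the families
$$
\begin{aligned}
x^kw^l\circ x^l&=x^{kl}w^l(x^l)=x^l\circ x^kw(x^l),\\
T_m(x,z^l)\circ T_l(x,z)&=T_{lm}(x,z)=T_l(x,z^m)\circ T_m(x,z).
\end{aligned}\tag{1.1}
$$
Here $w$ is a polynomial, $z$ is a nonzero constant, and the $T_j$ are the Dickson polynomials.

Algebraic proofs were given by Levi (1942), Dorey & Whaples (1974), and Schinzel (1982). Zannier (1993) allowed wild ramification and established the theorem in any characteristic $p$, assuming only $g'(g^*)'\ne0$. Schinzel (2000) treats this version over arbitrary fields. For complex polynomials, there are simplified accounts in the appendix of Zieve & Müller (2008) and in Pakovich (2009). The standard approach expresses the fact that the curve $g(x)=g^*(y)$ has genus zero as a system of equations for the ramification indices of $g$ and $g^*$. Most of the work goes into solving that system.

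Von zur Gathen (2014) turned the Zannier–Schinzel theorem into a normal form. It has a single shift in place of four linear polynomials, its parameters are unique when $p\nmid lm$, and the overlap of the two families is known exactly. His proof takes Ritt's Second Theorem as given, tracks the linear polynomials through it, and separates the two families by means of factorizations of Dickson polynomials.

Theorem 4.4 below is this normal form, with the same hypotheses and all its conclusions. Our proof does not use Ritt's Second Theorem or any other result on decompositions. Besides basic algebra, it needs only the textbook statements on function fields in Fact 3.1.

The idea is to work with a different curve. Let $m>l$, and take a component of degree $d$ of the plane curve $h(x)=h(y)$. The map $(h^*,h^*)$ sends it onto a component of $g^*(x)=g^*(y)$. This map has degree $m$ and is totally ramified at all $d$ points at infinity. The Hurwitz formula and the genus bound for plane curves give
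$$d(d-2)\ \ge\ m(d-2).$$
Since $d\le l<m$, we have $d\le2$. Further ramification, tame or wild, only strengthens the inequality, so it never has to be examined. The values $d=1$ and $d=2$ produce the two lines of (1.1), already in normal form.

The closest earlier argument known to us is due to Pakovich (2018, 2022). In the second of these papers he lifts a commutative square of maps of Riemann surfaces to the fiber products of the vertical maps with themselves, and applies the Hurwitz formula to the lifted map. The resulting genus bounds restrict a complex collision when $m$ is large compared with $l$, say $m\ge84l$. Our addition is to play the ramification at infinity against the degree of a plane curve, which covers all $m>l$ in all characteristics.

Expansions at infinity are a classical tool in this subject, as is the link between quadratic factors and Dickson polynomials; see Fried (1970), Turnwald (1995), and Bilu (1999). The normalizations of Section 2, the degree comparison in Lemma 2.5, and the use of the top coefficients for uniqueness follow von zur Gathen (2014).

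## 2. Decompositions

Throughout, $F$ is a field of characteristic $p\ge0$, and $K$ is an algebraic closure of $F$.

**Definition 2.1.** A polynomial $R\in F[x]$ is *original* if $R(0)=0$. A monic $R$ of degree $j$ is *second-normalized* if its coefficient of $x^{j-1}$ is zero. The *shifts* by $a\in F$ of a polynomial and of a pair are
$$R^{[a]}=R(x+a)-R(a),\qquad (G,H)^{[a]}=\bigl(G^{[H(a)]},H^{[a]}\bigr).$$

The shift of a nonconstant monic polynomial is monic original, and it does not change when a constant is added to that polynomial. Shifting preserves the nonvanishing of the derivative. The two components of $(G,H)^{[a]}$ compose to $(G\circ H)^{[a]}$.

A nonconstant right component can be *cancelled*: $G\circ H=\tilde G\circ H$ implies $G=\tilde G$. Finally, if $R$ is monic of degree $j$ and $p\nmid j$, then $R(x-a)$ is second-normalized for exactly one $a\in F$.

We fix integers with
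$$m>l\ge2,\qquad \gcd(l,m)=1,\qquad n=lm,\qquad m=sl+k,\quad 1\le k<l.\tag{2.2}$$
The collisions to be classified consist of monic original $f,g,h,g^*,h^*\in F[x]$ with
$$f=g\circ h=g^*\circ h^*,\qquad \deg g=\deg h^*=m,\qquad \deg h=\deg g^*=l,\tag{2.3}$$
$$g'(g^*)'\ne0.\tag{2.4}$$

**Lemma 2.5.** *For such a collision, $p\nmid l$ and $(h^*)'\ne0$.*

*Proof.* We have $f'=g'(h)\,h'=(g^*)'(h^*)\,(h^*)'$. Suppose that $p\mid l$. Then $p\nmid m$, so $g'$ and $(h^*)'$ have degree $m-1$, while $(g^*)'$ is nonzero of degree at most $l-2$. Hence $f'\neq0$, and
$$n-l=l(m-1)\le\deg f'\le m(l-2)+m-1=n-m-1.$$
This contradicts $m>l$. So $p\nmid l$, and therefore $h'\ne0$, $f'\ne0$, and $(h^*)'\ne0$. ∎

By the lemma, we can choose $a,b\in F$ so that $P$ and $B$ are second-normalized in
$$P=h(x-a),\qquad B=g^*(x-b),\qquad Q=h^*(x-a)+b.$$
Both have degree $l$. The polynomial $Q\in F[x]$ is monic of degree $m$, and
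$$g\circ P=B\circ Q,\qquad Q'\ne0,\tag{2.6}$$
$$h=P^{[a]},\qquad h^*=Q^{[a]},\qquad f=(B\circ Q)^{[a]}.\tag{2.7}$$
Our task is to determine $P$, $Q$, and $B$.

## 3. Branches at infinity

We use the following standard results; see Stichtenoth (2009), Theorems 3.1.11, 3.4.13, and 3.5.1, and Proposition 3.11.5.

**Fact 3.1.** *Let $E/E_0$ be a finite separable extension of function fields in one variable over $K$, with genera $\gamma$ and $\gamma_0\ge0$. Write $e(\mathfrak p)$ for the ramification index over $E_0$ of a place $\mathfrak p$ of $E$.*

*(i) The $e(\mathfrak p)$ for the places $\mathfrak p$ above any given place of $E_0$ sum to $[E:E_0]$.*

*(ii) (Hurwitz) $\;2\gamma-2\ge[E:E_0](2\gamma_0-2)+\sum_{\mathfrak p}(e(\mathfrak p)-1)$.*

*(iii) If $E$ is the function field of an irreducible plane curve of degree $d$, then $2\gamma-2\le d(d-3)$.*

We compute in the field $K((1/x))$ of Laurent series. The *degree* of a nonzero series is its largest exponent, and $O(x^j)$ denotes a series with no exponent larger than $j$. Substituting $Q$ for $x$ maps this field onto its subfield $K((1/Q))$ and multiplies degrees by $m$.

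Let $\mu_l$ be the group of $l$th roots of unity in $K$. It is cyclic of order $l$ by Lemma 2.5, and $\xi\mapsto\xi^m$ is an automorphism of it.

**Lemma 3.2.** *For $R\in\{P,B\}$ there are series $R_\xi=\xi x+O(x^{-1})$ with*
$$R(Y)-R(x)=\prod_{\xi\in\mu_l}(Y-R_\xi).$$
*For every $\xi\in\mu_l$, they satisfy*
$$Q(P_\xi)=B_{\xi^m}(Q)=\xi^mQ+O(x^{-m}).\tag{3.3}$$

*Proof.* Since $R$ is second-normalized, $x^{-l}(R(xY)-R(x))\in K[[1/x]][Y]$ is congruent to $Y^l-1$ modulo $x^{-2}$. By Hensel's lemma, each simple root $\xi$ of $Y^l-1$ lifts to a root $\xi+O(x^{-2})$. Multiplying this root by $x$ gives $R_\xi$.

By (2.6),
$$B(Q(P_\xi))=g(P(P_\xi))=g(P)=B(Q).$$
Thus $Q(P_\xi)$ is a root of $B(Y)-B(Q)=\prod_\eta(Y-B_\eta(Q))$. So it equals $B_\eta(Q)=\eta Q+O(x^{-m})$ for some $\eta\in\mu_l$, and the leading coefficients show that $\eta=\xi^m$. ∎

The next lemma is the main step.

**Lemma 3.4.** *Every $P_\xi$ has degree at most $2$ over $K(x)$.*

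*Proof.* Let $\Phi=\prod_{\xi\in S}(Y-P_\xi)$ be an irreducible factor of $P(Y)-P(x)$ over $K(x)$, and let $d=\#S\le l$. By Gauss's lemma, $\Phi\in K[x,Y]$. Its coefficient of $Y^{d-j}$ is $O(x^j)$, so $\Phi$ has total degree $d$. We set
$$E=K(x,y)\ \text{ with }\ \Phi(x,y)=0,\qquad u=Q(x),\quad v=Q(y),\qquad E_0=K(u,v).$$
The extension $E/K(x)$ is separable because $\Phi$ has distinct roots, and $K(x)/K(u)$ is separable because $Q'\ne0$. Hence $E/E_0$ is separable.

For $\xi\in S$, the $K(x)$-embedding $E\to K((1/x))$ with $y\mapsto P_\xi$ defines a place $\mathfrak p_\xi$ of $E$. There $x$ has a simple pole, and $y/x$ takes the value $\xi$. These $d$ places are therefore distinct. Since $[E:K(x)]=d$, they are all the poles of $x$, and so all the poles of $u$.

By (3.3), the same embedding sends $E_0$ into $K((1/Q))$, where every degree is a multiple of $m$. It sends $u$ to $Q$, which has degree $m$. Thus $e(\mathfrak p_\xi)=m$.

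Also by (3.3), the function $v/u\in E_0$ takes the value $\xi^m$ at $\mathfrak p_\xi$. These values are distinct, so no two poles of $u$ in $E$ lie above the same place of $E_0$. Fact 3.1(i) now gives $[E:E_0]=m$.

From Fact 3.1(ii) and (iii), we obtain
$$d(d-3)\ \ge\ 2\gamma-2\ \ge\ -2m+d(m-1).$$
This says that $(d-2)(m-d)\le0$. Since $d\le l<m$, it follows that $d\le2$. ∎

## 4. Normal form: powers and Dickson polynomials

The *Dickson polynomials* $T_j=T_j(x,z)$ are given by $T_0=2$, $T_1=x$, and $T_j=xT_{j-1}-zT_{j-2}$. By induction,
$$T_j(t+z/t,\,z)=t^j+(z/t)^j,\tag{4.1}$$
$$T_j(x,z)=x^j-jz\,x^{j-2}+\cdots\qquad(j\ge2),\tag{4.2}$$
and all exponents of $x$ in $T_j$ have the parity of $j$. Equation (4.1) characterizes $T_j(x,z)$ and yields the second line of (1.1). We note that $T_j(x,0)=x^j$ for $j\geq1$.

**Lemma 4.3.** *Let $z\in K$, and let $t$ be transcendental over $K$.*

*(i) If $p\mid j$, then $T_j'(x,z)=0$.*

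*(ii) Let $R\in K[x]$ be monic of degree $l$, and let $\zeta$ be a primitive $l$th root of unity. If $R(t+z/t)$ is invariant under $t\mapsto\zeta t$, then $R-T_l(x,z)$ is constant.*

*Proof.* For (i), differentiate (4.1) with respect to $t$ and use $1-z/t^2\neq0$.

In (ii), the difference $R-T_l(x,z)$ has degree less than $l$, and by (4.1) it has the same invariance. If its degree were $j>0$, the coefficient of $t^j$ would give $\zeta^j=1$, which is impossible. ∎

**Theorem 4.4** (normal form; von zur Gathen 2014, Section 3). *Let $F$ be a field of characteristic $p\ge0$, and let $l,m,n,s,k$ be as in (2.2). For all monic original $f,g,h,g^*,h^*\in F[x]$ satisfying (2.3) and (2.4), either (i) or (ii) holds. Moreover, (iii) and (iv) are true.*

*(i) (First Case) There are a monic $w\in F[x]$ of degree $s$ and $a\in F$ with*
$$
\begin{gathered}
f=\bigl(x^{kl}w^l(x^l)\bigr)^{[a]},\\
(g,h)=(x^kw^l,\;x^l)^{[a]},\qquad (g^*,h^*)=\bigl(x^l,\;x^kw(x^l)\bigr)^{[a]},
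\end{gathered}\tag{4.5}
$$
$$kw+lxw'\ne0\quad\text{and}\quad p\nmid l.\tag{4.6}$$
*If $p\nmid m$, then $f$ and $l$ determine $(w,a)$.*

*(ii) (Second Case) We have $p\nmid n$, and there are $z,a\in F$ with $z\ne0$ and*
$$
\begin{gathered}
f=T_n(x,z)^{[a]},\\
(g,h)=\bigl(T_m(x,z^l),T_l(x,z)\bigr)^{[a]},\qquad (g^*,h^*)=\bigl(T_l(x,z^m),T_m(x,z)\bigr)^{[a]}.
\end{gathered}\tag{4.7}
$$
*The pair $(z,a)$ is determined by $f$ and $l$.*

*(iii) Conversely, (4.5) defines a monic original collision satisfying (2.3) and (2.4) for every $a\in F$ and every monic $w$ of degree $s$ for which (4.6) holds. So does (4.7) for all $z,a\in F$ with $z\ne0$, provided that $p\nmid n$.*

*(iv) If $l\ge3$, no $f$ belongs to both cases. If $l=2$, every collision of the Second Case belongs to the First Case.*

*Proof.* In (4.5) and (4.7), it suffices to establish the formulas for $f$, $h$, and $h^*$. Those for $g$ and $g^*$ then follow by shifting (1.1) and cancelling the right components.

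We take $P,Q,B$, and $a$ from Section 2 and fix a generator $\zeta$ of $\mu_l$. Then $\zeta^m$ is also a generator, and by (2.6)
$$P(P_\zeta)=P(x),\qquad B(Q(P_\zeta))=B(Q(x)).\tag{4.8}$$
By Lemma 3.4, the degree of $P_\zeta$ over $K(x)$ is $1$ or $2$.

*Degree 1 gives the First Case.* Being integral over $K[x]$, the series $P_\zeta$ is a polynomial, so $P_\zeta=\zeta x$. By (3.3), the polynomial $Q(\zeta x)-\zeta^mQ(x)$ is $O(x^{-m})$, hence zero. Thus every exponent in $Q$ is congruent to $m$ modulo $l$. That is,
$$Q=x^kw(x^l)$$
for a monic $w\in F[x]$ of degree $s$.

Now (4.8) reads $P(\zeta x)=P(x)$ and $B(\zeta^mQ)=B(Q)$. By Lemma 4.3(ii) with $z=0$, both $P$ and $B$ equal $x^l$ up to additive constants. So (2.7) gives (4.5). Condition (4.6) follows from Lemma 2.5, $g'\ne0$, and
$$(x^kw^l)'=x^{k-1}w^{l-1}(kw+lxw').\tag{4.9}$$

*Degree 2 gives the Second Case.* Let $P_\eta$, with $\eta\ne\zeta$, be the conjugate of $P_\zeta$ over $K(x)$. The series
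$$t=\frac{P_\zeta-\eta x}{\zeta-\eta}=x+O(x^{-1}),\qquad \bar t=\frac{P_\eta-\eta x}{\zeta-\eta}=O(x^{-1})$$
are conjugate over $K(x)$, nonzero, and integral over $K[x]$. Their sum and product are therefore polynomials. The expansions force $t+\bar t=x$ and $t\bar t=z$ for some $z\in K^\times$. Hence
$$x=t+z/t,\qquad P_\zeta=\zeta t+\eta z/t,\qquad P_\eta=\eta t+\zeta z/t.$$

It follows that $Q(P_\zeta)-\zeta^mQ(x)$ is a Laurent polynomial in $t$ with no exponent below $-m$. Since $t$ has degree $1$, it has no exponent above $-m$ either, by (3.3). Reading off the coefficient of $t^{-m}$, we find
$$Q(\zeta t+\eta z/t)-\zeta^mQ(t+z/t)=(\eta^m-\zeta^m)(z/t)^m.\tag{4.10}$$
The same argument applied to $P_\eta$ gives this identity with $\zeta$ and $\eta$ interchanged. In that version we replace $t$ by $z/t$ and obtain
$$Q(\zeta t+\eta z/t)-\eta^mQ(t+z/t)=(\zeta^m-\eta^m)\,t^m.\tag{4.11}$$
As $\zeta^m\ne\eta^m$, these two linear equations have the unique solution
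$$Q(t+z/t)=t^m+(z/t)^m,\qquad Q(\zeta t+\eta z/t)=(\zeta t)^m+(\eta z/t)^m.$$
By (4.1), this means that
$$Q=T_m(x,z)=T_m(x,\zeta\eta z).$$
Since $Q'\ne0$, Lemma 4.3(i) shows that $p\nmid m$, and so $p\nmid n$. By (4.2), the coefficient of $x^{m-2}$ in $Q$ is $-mz=-m\zeta\eta z$. Therefore $z\in F$ and $\eta=\zeta^{-1}$.

Thus $t\mapsto\zeta t$ carries $x$ to $P_\zeta$. It also carries $Q(x)=t^m+z^m/t^m$ to $Q(P_\zeta)$, by multiplying $t^m$ by $\zeta^m$. In view of (4.8), Lemma 4.3(ii) applies to $P$ with the data $(t,z,\zeta)$, and to $B$ with $(t^m,z^m,\zeta^m)$. Up to additive constants, we get
$$P=T_l(x,z),\qquad B=T_l(x,z^m),\qquad B\circ Q=T_n(x,z).$$
Now (2.7) gives (4.7).

*Uniqueness.* Both uniqueness claims concern the situation $p\nmid n$. Let $f=R^{[a]}$, where $R$ is $x^{kl}w^l(x^l)$ or $T_n(x,z)$. In either case $R$ is second-normalized, and $f(x-a)-R$ is constant. So $f$ determines $a$, and it determines $R$ up to an additive constant. In the First Case, $R(0)=0$, so that $w^l$, and with it the monic polynomial $w$, is determined. In the Second Case, $z$ is determined by the coefficient $-nz$ of $x^{n-2}$.

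*(iii)* Shifting (1.1) gives monic original polynomials that satisfy (2.3). In the First Case, (2.4) follows from (4.6) and (4.9). In the Second Case, it holds because $p$ divides neither $l$ nor $m$.

*(iv)* Suppose that $f$ belongs to both cases. Then $p\nmid n$, and the uniqueness argument shows that $T_n(x,z)$ and $x^{kl}w^l(x^l)$ differ by a constant. So $T_n(x,z)\in F[x^l]$. It contains the nonzero term $-nzx^{n-2}$, whence $l\mid n-2$ and $l=2$.

Now let $l=2$, and take a collision of the Second Case. Then $m$ is odd, $k=1$, and $T_m(x,z)=xw(x^2)$ for a monic $w\in F[x]$ of degree $s$. Furthermore,
$$T_2(x,z)=x^2-2z,\qquad T_n(x,z)=T_m(x,z)^2-2z^m=x^2w^2(x^2)-2z^m.$$
Hence $f$, $h$, and $h^*$ have the form (4.5), with the same $a$. Condition (4.6) holds because $p\nmid n$ and the coefficient of $x^s$ in $kw+lxw'$ is $m$. ∎

**Remark 4.12.** Ritt's Second Theorem, in the form of Zannier and Schinzel, is a consequence. Given any polynomials that satisfy (2.3) and (2.4), choose linear $\lambda,\lambda^*,\nu\in F[x]$ so that $\lambda\circ h$, $\lambda^*\circ h^*$, and $\nu\circ f$ are monic original. Then
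$$(\nu\circ g\circ\lambda^{-1})\circ(\lambda\circ h)=(\nu\circ g^*\circ(\lambda^*)^{-1})\circ(\lambda^*\circ h^*)$$
is a monic original collision, and Theorem 4.4 applies to it.

We also recover von zur Gathen's count of tame collisions, stated here with Kronecker's $\delta$.

**Corollary 4.13.** *Let $F=\mathbb F_q$, assume (2.2), and let $p\nmid n$. The number of monic original $f$ of degree $n$ that have two decompositions as in (2.3) is*
$$q^{s+1}+(1-\delta_{l,2})(q^2-q).$$

*Proof.* Conditions (2.4) and (4.6) hold automatically. By Theorem 4.4(i)–(iii), the First Case contains $q^{s+1}$ polynomials and the Second Case $q^2-q$. By (iv), the second set is disjoint from the first if $l\ge3$, and contained in it if $l=2$. ∎
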